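\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
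\DeclareMathOperator{\SL}{SL}

\title[Cycles on moduli of K3 surfaces with involution]{Class groups and Chow groups of moduli spaces of K3 surfaces with an antisymplectic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the integral divisor class group of the Baily--Borel compactification for all $75$ families of K3 surfaces with an antisymplectic involution. Pan, Si and Wu computed its rank for the families coming from del Pezzo pairs. The group is free except in seven cases, where its torsion is $\bZ/2\bZ$. We then treat cycles of every codimension: for all $75$ period spaces, the rational Chow ring is finite-dimensional and is generated by Noether--Lefschetz cycles and the Hodge class. Finally, we show that one of these spaces carries a section ring of Hassett--Keel--Looijenga type which is not finitely generated.
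\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
K3 surfaces with an antisymplectic involution form $75$ families, labelled by Nikulin's invariants $(r,a,\delta)$ \cite{Nik}. The periods of each family fill an open subset of a locally symmetric variety $\cF=\cF_{r,a,\delta}$ of dimension $n=20-r$. We write $\cF^*$ for its Baily--Borel compactification. The double cover of a del Pezzo surface of degree $d$ branched along a smooth curve in $|-2K|$ has type $(10-d,10-d,1)$, or $(2,2,0)$ for the quadric. So the Baily--Borel compactification $P_d^*$ of the moduli space of del Pezzo pairs is one of the $\cF^*$.

The Hassett--Keel--Looijenga (HKL) program of Laza--O'Grady \cite{LO} studies birational models of such spaces through section rings of Weil divisors, so it starts from the class group. Pan--Si--Wu \cite{PSW} compared $P_d^*$ with a GIT model in each degree and found
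\[
\dim\Cl(P_d^*)_\bQ=3,3,3,3,4,4,4,3\qquad\text{for }d=1,\dots,8 .
\]
They also proposed HKL rings for $d=8$, whose finite generation they proved in \cite{PSW2}, and they suggested studying the Chow ring and its tautological property.

Several neighbouring results are known. For stable orthogonal groups, Picard ranks are computed by cusp forms \cite{Bor,Bru,BLMM}; the lattices $U^2\oplus D_m$ are treated in \cite{LO}. For polarized K3 surfaces, integral Picard groups are determined in \cite{DFV} and Cartier divisors on the Baily--Borel compactification in \cite{HLMY}. In higher codimension, the Chow ring is tautological for the type $(2,0,0)$ by Canning--Kong \cite{CK} and for $(1,1,1)$ by Canning--Oprea--Pandharipande \cite{COP}; see also the work of Si cited in \cite{PSW}. Tautological classes are expressed by Noether--Lefschetz cycles in \cite{PY}. On an arbitrary orthogonal Shimura variety, these cycles span the Hodge classes in codimension less than $(n+1)/3$ \cite{BLMM}.

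\subsection{Main results}
Our first result extends \cite[Theorem 1.1]{PSW} to all $75$ types and to integral coefficients.

\begin{thm}\label{mthm1}
Let $\rho$ be given by Table \ref{tab:main}. Then $\Cl(\cF^*_{r,a,\delta})\cong\bZ^\rho\oplus\bZ/2\bZ$ for the seven types
\[
(9,5,1),\ (10,4,0),\ (10,4,1),\ (10,6,1),\ (10,8,0),\ (11,5,1),\ (17,5,1),
\]
and $\Cl(\cF^*_{r,a,\delta})\cong\bZ^\rho$ for the other $68$. In particular, every $\Cl(P_d^*)$ is free.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$\rho$ & types $(r,a,\delta)$\\ \hline
$4$ & $(3,3,1),\ (4,4,1),\ (5,5,1)$\\ \hline
$3$ & $(2,2,1),\ (5,3,1)$, and $(r,a,1)$ with $6\le r\le 9$, $a\ge3$\\ \hline
$2$ & $(1,1,1),\ (3,1,1),\ (4,2,1),\ (8,2,1),\ (9,1,1),\ (10,2,1)$,\\
 & $(2,2,0),\ (6,2,0),\ (6,4,0)$, and $(r,a,1)$ with $10\le r\le13$, $3\le a\le 20-r$\\ \hline
$1$ & all other types with $r\le19$\\ \hline
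$0$ & $(20,2,1)$\\ \hline
\end{tabular}
\medskip
\caption{Class numbers of $\cF^*_{r,a,\delta}$}\label{tab:main}
\end{table}

Next we pass from divisors to all cycles. Let $A^*(\cF)$ be the Chow ring with rational coefficients and $\lambda$ the Hodge class. Let $\NL^*(\cF)$ be the span of the products of Noether--Lefschetz cycles with powers of $\lambda$.

\begin{thm}\label{mthm2}
For each of the $75$ types, $A^*(\cF)$ is finite-dimensional and equal to $\NL^*(\cF)$. Moreover, it maps onto the pure cohomology $\bigoplus_iW_iH^i(\cF,\bQ)$.
\end{thm}

\begin{rem}
The boundary of $\cF^*$ has dimension at most one. So for $j\ge1$ the group $A_j(\cF^*)$, and in particular $A_j(P_d^*)$, is spanned by finitely many of these classes and the boundary curves.
\end{rem}

The proofs use no GIT. The ranks come from the results on cusp forms quoted above, together with induction from $\Gamma_0(4)$, which Yoshikawa \cite{Yos} used for the same lattices. The torsion measures the failure of the monodromy group to be generated by reflections, and here we follow ideas of Kneser \cite{Kne} and Gritsenko--Hulek--Sankaran \cite{GHS09}. For Theorem \ref{mthm2}, we remove the unigonal divisor and identify a finite cover of the rest with an open set in a tower of blowups and projective bundles. The unigonal divisor is made of period spaces of smaller dimension, so induction applies.

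The strongest form of the finite generation problem in \cite{PSW} asks whether every section ring on every $\cF^*$ is finitely generated. This is false.

\begin{thm}\label{mthm3}
Let $\cF=\cF_{8,6,1}$, the normalization of the unigonal divisor in the period space of cubic del Pezzo pairs. Let $H_u\subset\cF$ be its own reduced unigonal divisor. Then $\lambda-\frac16H_u$ is big, and its section ring is not finitely generated. In particular, the Cox ring of $\cF^*$ is not finitely generated.
\end{thm}

The proof rests on a vanishing theorem for vector-valued Siegel modular forms. The same vanishing underlies Grundh's observation that the ring of such forms of degree two is not finitely generated (see \cite{vdG}).

\subsection*{Further directions}
Two questions are not settled here. We do not compute $\dim A^j(\cF)$ for $j\ge2$, which requires the relations among the generators. We also do not decide whether the Cox rings of the spaces $P_d^*$ themselves are finitely generated.

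\subsection*{Organization of the paper}
All varieties are complex. In \S\ref{sec:prelim} we fix notation and sort the $75$ types. Theorems \ref{mthm1}, \ref{mthm2} and \ref{mthm3} are proved in \S\ref{sec:class}, \S\ref{sec:chow} and \S\ref{sec:HKL}. Appendix \ref{app} proves the facts on orthogonal groups used in \S\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Locally symmetric varieties and their cycles}
Let $\Lambda$ be an even lattice of signature $(2,n)$, with connected period domain $\cD_\Lambda$. Root lattices are negative definite, and a root is a vector of norm $-2$. The group $G(\Lambda)=\Lambda^*/\Lambda$ carries the form $q(\gamma)=-\gamma^2/2\in\bQ/\bZ$, with bilinear form $b$. Let $\tO^+(\Lambda)$ be the kernel of the action of $O^+(\Lambda)$ on $G(\Lambda)$, and put $\sh(\Lambda)=\tO^+(\Lambda)\backslash\cD_\Lambda$.

Let $X$ be the quotient of $\cD_\Lambda$ by a congruence subgroup. A \emph{Noether--Lefschetz cycle} is the image of $\cD_{M^\perp}$ for a negative definite sublattice $M\subset\Lambda$, possibly zero. In codimension one these are the irreducible Heegner divisors. The spaces $\NL^*$ are preserved by change of level and by pushforward from quotients of $\cD_{M^\perp}$. They are subrings. Indeed, at neat level these cycles are immersed, they meet cleanly along cycles of the same kind, and the excess bundles are sums of copies of $\lambda^{-1}$.

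On $\sh(\Lambda)$, let $H_{\gamma,m}$ be the divisor defined by the sum of the $v^\perp$ with $v\in\gamma+\Lambda$ and $v^2=-2m$.

\begin{thm}\label{thm:known}
Let $n\ge3$.
\begin{enumerate}
\item \textup{\cite{BLMM}} The space $\Cl(X)_\bQ$ is spanned by $\lambda$ and the irreducible Heegner divisors.
\item \textup{\cite{Bor}, \cite[Theorems 1.2 and 1.5]{Bru}} Suppose $\Lambda=U\oplus U(l)\oplus L$. Then the span of the $H_{\gamma,m}$ in $\Cl(\sh(\Lambda))_\bC/\bC\lambda$ is dual to the space of cusp forms of weight $1+n/2$ for the Weil representation on $\bC[G(\Lambda)]$. The class $H_{\gamma,m}$ corresponds to the Fourier coefficient of index $(\gamma,m)$.
\end{enumerate}
\end{thm}

For $n\ge3$ the boundary of $X^*$ has codimension at least two. Hence $\Cl(X^*)=\Cl(X)$, $\lambda\neq0$, and the units on $X$ are constant.

\subsection{K3 surfaces with an antisymplectic involution}
We refer to \cite{Nik,AN}. Let $N$ and $T$ be the invariant and anti-invariant lattices of $(Y,\tau)$. Then $N$ has rank $r$, $G(T)\cong(\bZ/2\bZ)^a$, and $\delta=0$ exactly when $q$ takes values in $\frac12\bZ/\bZ$. These invariants determine $N$ and $T$, and $\cF=O^+(T)\backslash\cD_T$. Put
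\[
g=(22-r-a)/2,\qquad k=(r-a)/2 .
\]
The fixed locus is empty for $(10,10,0)$, and otherwise has $k+1$ components. Apart from $(10,8,0)$, these are a curve $C$ of genus $g$ and rational curves $E_1,\dots,E_k$.

A root $v\in T$ is \emph{unigonal} if $v/2\in T^*$. In that case $T=v^\perp\oplus\bZ v$ and $|\det v^\perp|=2^{a-1}$. For any other root $|\det v^\perp|=2^{a+1}$. The unigonal roots define a reduced divisor $H_u\subset\cF$, each of whose components is the image of some $\cF_{r+1,a-1,\delta'}$ under a finite map.

\begin{defn}
A type is \emph{split} if $T\cong U\oplus U(l)\oplus L$, where $l\in\{1,2\}$ and $L$ is a nonzero root lattice.
\end{defn}

Every type with $n\ge3$ and $g\ge1$ is split, except $(10,8,0)$, $(10,10,0)$ and $(14,6,0)$. To see this, let $R_1,\dots,R_9$ be the lattices
\[
0,\ D_4,\ D_6,\ E_7,\ E_8,\ E_8\oplus D_4,\ E_8\oplus D_6,\ E_8\oplus E_7,\ E_8^2 .
\]
For $\delta=1$, comparing invariants gives
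\begin{equation}\label{eq:T}
T\cong U^2\oplus R_{g-1}\oplus A_1^j\quad(g\ge2),\qquad T\cong U\oplus U(2)\oplus A_1^j\quad(g=1).
\end{equation}
For $\delta=0$ one takes for $L$ a sum of copies of $D_4$, $D_8$, $E_8$. For the three exceptions, the equality $O(T)=O(T^*(2))$ gives isomorphisms
\begin{equation}\label{eq:dual}
\cF_{10,8,0}\cong\cF_{10,4,0},\qquad \cF_{10,10,0}\cong\cF_{10,2,0},\qquad \cF_{14,6,0}\cong\cF_{14,2,0},
\end{equation}
which preserve $\lambda$ and the Noether--Lefschetz cycles. The remaining types are covered by the next lemma.

\begin{lem}\label{lem:small}
Suppose $n\le2$ or $g=0$. For the type $(17,5,1)$, $\cF^*$ is the image of $\bP^3$ under a finite map. In all other cases $\cF^*$ is a weighted projective space.
\end{lem}

\begin{proof}
If $g=0$ then $T=I_{2,n}(2)$. For $n\geq 3$ the even sublattice of $I_{2,n}$ is $U^2\oplus D_{n-2}$, where $D_2=A_1^2$ and $D_1=\langle-4\rangle$. For $4\le n\le9$, the algebra of modular forms for $O^+(I_{2,n})$ is free: these are the cases $B_2,C_3,\dots,C_7$ of \cite[Theorem 1.1]{WW}. For $n=3$, the group contains the paramodular group of level two. Hence it contains the theta group $\Gamma(2,4)$, whose Satake compactification is $\bP^3$ \cite{Run}.

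For $n=2$, write $U^2=M_2(\bZ)$ with the determinant form. The lattices $U^2$ and $U(2)^2$ give $\Sym^2X(1)=\bP^2$. The Eichler order $U\oplus U(2)$ and its unique odd overlattice $I_{2,2}$ give the quotient of $\Sym^2X_0(2)$ by the Fricke involution, which is $\bP(1,1,2)$. The lattice of type $(18,2,1)$ consists of the matrices of even trace, and gives $\Sym^2X(2)/\mathfrak S_3=\bP(1,2,3)$.

For $n=1$ both groups are triangle groups, and for $n=0$ the space is a point.
\end{proof}

\section{Class group of the Baily--Borel compactification}\label{sec:class}

\subsection{Arithmetic results}
Let $\Lambda=U\oplus\Lambda'$, and let $e,f$ be the standard basis of $U$. Write $\sigma_v$ for the reflection in $v$. For $x\in\Lambda'$, the Eichler transvection is
\[
t(e,x)\colon v\longmapsto v+(v,e)x-(v,x)e-\tfrac12x^2(v,e)e .
\]
It is additive in $x$, and for $x^2\ne0$
\begin{equation}\label{eq:transv}
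t(e,x)=\sigma_x\,\sigma_{x+\frac12x^2e}.
\end{equation}

\begin{pro}\label{pro:eichler}
Let $\Lambda=U\oplus\Lambda'$ be even of signature $(2,n)$ with $n\ge3$. Assume that $\Lambda'$ is isotropic and that $x^2/2$ takes every odd value on $\Lambda'$.
\begin{enumerate}
\item Two primitive vectors of $\Lambda^*$ with the same negative norm and the same class in $G(\Lambda)$ are $\tO^+(\Lambda)$-equivalent.
\item $\tO^+(\Lambda)$ is the smallest normal subgroup of $O^+(\Lambda)$ containing $\sigma_{e-f}$ and all $t(e,x)$.
\end{enumerate}
\end{pro}

The proof is in Appendix \ref{app}. The hypotheses hold for every split type, since $L$ contains a root.

Let $G=G(T)$ with $n\ge3$. The map $O(T)\to O(G)$ is onto \cite[Theorem 3.6.3]{Nik}. In the cases we use, $T$ contains a vector of norm $2$. Its reflection acts trivially on $G$ and does not lie in $O^+(T)$. So $O^+(T)\to O(G)$ is onto as well.

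Let $c\in G$ be the characteristic element, defined by $b(c,\gamma)=2q(\gamma)$ for all $\gamma$. Witt's theorem holds in the following form \cite[\S3.9]{Nik}: an isometry between two subgroups containing $c$ extends to $G$ if it fixes $c$. Hence the $O(G)$-orbits are $\{0\}$, $\{c\}$ and the nonempty fibres of $q$ on $G\setminus\{0,c\}$.

For $q(\gamma)=\frac12$, let $s_\gamma(x)=x+2b(x,\gamma)\gamma$ be the transvection of $G$. Write $u=G(U(2))$.

\begin{lem}\label{lem:finite}
The $s_\gamma$ generate $O(G)$, except in the following cases, where they generate a subgroup of index two:
\begin{enumerate}
\item $\delta=0$ and $G\cong u^2$;
\item $a$ is odd and $c^\perp\cong u^2$;
\item $\delta=1$, $q(c)=0$, and $c^\perp/\langle c\rangle\cong u$ or $u^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Transvections generate the symplectic groups over $\bF_2$. They also generate the even-dimensional orthogonal groups, except $O(u^2)$, where they give a subgroup of index two \cite[Chapters 8 and 11]{Tay}. This settles $\delta=0$. It also settles odd $a$, where $G=\langle c\rangle\oplus c^\perp$.

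Now let $\delta=1$ with $a$ even, and put $\bar G=c^\perp/\langle c\rangle$. An isometry which is trivial on $c^\perp$ is either the identity or adds $c$ to every element outside $c^\perp$. The latter map preserves $q$ only when $q(c)=\frac12$, and it is then $s_c$.

If $q(c)=\frac12$, then $O(c^\perp)=\mathrm{Sp}(\bar G)$, and every symplectic transvection comes from some $s_\gamma$. So the $s_\gamma$ generate.

If $q(c)=0$, Witt's theorem gives $O(G)=O(c^\perp)=\bar G\rtimes O(\bar G)$. The product $s_\gamma s_{\gamma+c}$ is the element $\bar\gamma$ of the first factor. The vectors with $q=\frac12$ span $\bar G$ unless $\bar G\cong u$. So, apart from this case, the index is the same as for $O(\bar G)$. If $\bar G\cong u$, then $O(G)$ has order $8$ and its two transvections commute.
\end{proof}

\subsection{The class number}
For an $O(G)$-orbit $o$, let $\nu(o)\in(0,1]$ represent $q(o)$.

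\begin{pro}\label{pro:rank}
For a split type, $\dim\Cl(\cF^*)_\bQ-1$ is the integer nearest to
\[
\sum_{o}\Big(\frac{32-r}{24}-\nu(o)\Big).
\]
\end{pro}

\begin{proof}
By Proposition \ref{pro:eichler}(1) and M\"obius inversion, every irreducible Heegner divisor on $\sh(T)$ is a rational combination of the $H_{\gamma,m}$. Take $O(G)$-invariants in Theorem \ref{thm:known}. The number we want is then the dimension of the space $S_\kappa(W)$ of cusp forms, where $\kappa=11-r/2>2$ and $W=\bC[G]^{O(G)}$.

Let $\mathsf S,\mathsf T$ be the standard generators of $\mathrm{Mp}_2(\bZ)$. The operators $\mathsf s=e^{\pi i\kappa/2}\mathsf S$ and $\mathsf t=(e^{\pi i\kappa/3}\mathsf S\mathsf T)^{-1}$ satisfy $\mathsf s^2=\mathsf t^3=1$. For an operator with eigenvalues $e^{2\pi i\beta_j}$, $0\le\beta_j<1$, put $\alpha=\sum\beta_j$. The Riemann--Roch formula \cite[p.~228]{Bor}, with the Eisenstein series subtracted, reads
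\[
\dim S_\kappa(W)=\frac{\kappa+5}{12}\dim W-\sum_o\nu(o)+\varepsilon(W),\qquad
\varepsilon(W)=\frac7{12}\dim W-\alpha(\mathsf s)-\alpha(\mathsf t).
\]
It remains to show that $|\varepsilon(W)|\le\frac13$.

Let $\mathfrak e_\gamma$ be the basis of $\bC[G]$. The $\mathsf T$-eigencomponents of $\mathsf S\mathfrak e_0$ are multiples of the sums over the fibres of $q$, and $\mathsf S\mathsf T^2\mathsf S\mathfrak e_0$ is a multiple of $\mathfrak e_c$. So $\mathfrak e_0$ generates $W$. It is an eigenvector for the preimage of $\Gamma_0(4)$, because it is fixed by $\mathsf T$ and because $\mathsf T^4$ acts trivially. Hence $W$ is a summand of a six-dimensional representation $I$ induced from a character of that group. Since $\Gamma_0(4)$ has no elliptic elements, $\mathsf s$ and $\mathsf t$ have trace zero on $I$, and $\varepsilon(I)=0$.

A character contained in $I$ is trivial on $\mathsf T$ by Frobenius reciprocity, hence trivial. If one occurs, then $\kappa\in\{4,6,8,10\}$ and $I=\bC[\bP^1(\bZ/4\bZ)]$, whose irreducible summands have dimensions $1,2,3$. In every case, therefore, one of $W$ and $I/W$ is zero or irreducible of dimension at most three. As $\varepsilon$ is additive, it suffices to bound it on such representations.

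For the trivial character, $S_\kappa(\SL_2(\bZ))=0$ gives $\varepsilon=(7-\kappa)/12$. In dimensions two and three, $\mathsf s$ and $\mathsf t$ have no common eigenvector. In dimension two this forces $\alpha(\mathsf s)=\frac12$ and $\alpha(\mathsf t)\in\{\frac13,\frac23,1\}$. In dimension three it forces $\alpha(\mathsf s)\in\{\frac12,1\}$ and $\alpha(\mathsf t)=1$. In each case $|\varepsilon|\le\frac13$.
\end{proof}

The orbits can be read off from \eqref{eq:T} and its analogue for $\delta=0$. The discriminant forms of $A_1$, $E_7$, $D_6$ are $\langle\frac14\rangle$, $\langle\frac34\rangle$, $\langle\frac34\rangle^2$, that of $D_8$ is $u$, and $q=\frac12$ on the three nonzero classes of $D_4$. Outside Table \ref{tab:orbits}, $q$ takes all four values on $G\setminus\{0,c\}$. There are then six orbits, $q(c)\equiv(18-r)/4$, and the class number is
\begin{equation}\label{eq:generic}
\big\lceil(18-r)/4\big\rceil .
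\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
values $\nu(o)$ & split types & class numbers\\ \hline
$1$ & $(r,0,0)$, $r=2,10$ & $1,1$\\
$1,\frac12$ & $(r,2,0)$, $r=6,14$ & $2,1$\\
$1,1,\frac12$ & other $(r,a,0)$, $r=2,6,10,14$ & $2,2,1,1$\\
$1,\frac14$ & $(r,1,1)$, $r=1,9,17$ & $2,2,1$\\
$1,\frac34$ & $(r,1,1)$, $r=3,11$ & $2,1$\\
$1,\frac14,\frac12$ & $(r,2,1)$, $r=8,16$ & $2,1$\\
$1,\frac12,\frac34$ & $(r,2,1)$, $r=4,12$ & $2,1$\\
$1,1,\frac14,\frac34$ & $(r,2,1)$, $r=2,10$ & $3,2$\\
$1,\frac14,\frac12,\frac34$ & $(r,3,1)$, $r=5,7,13,15$ & $3,3,2,1$\\
$1,1,\frac14,\frac12,\frac34$ & $(r,4,1)$, $r=6,14$ & $3,1$\\ \hline
\end{tabular}
\medskip
\caption{Split types with fewer than six orbits}\label{tab:orbits}
\end{table}

\subsection{The torsion subgroup}
Let $n\ge3$ and $\Gamma=O^+(T)$. Let $R\subset\Gamma$ be the normal subgroup generated by $-1$ and the reflections in $\Gamma$.

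\begin{lem}\label{lem:torsion}
If $(\Gamma/R)^{\rm ab}$ is finite, then $\Cl(\cF^*)$ is finitely generated with torsion subgroup $\mathrm{Hom}(\Gamma/R,\bC^*)$.
\end{lem}

\begin{proof}
An element of $\Gamma$ whose fixed locus in $\cD_T$ is a divisor is a reflection up to sign \cite[\S2]{GHS07}. Remove from $\cD_T$ all fixed loci of codimension at least two. What remains is simply connected. Its quotient $\cF'$ is smooth, $\pi_1(\cF')=\Gamma/R$, and $\Pic(\cF')=\Cl(\cF^*)$. Since $b_1(\cF')=0$, this group is finitely generated. The units on $\cF'$ are constant, so the Kummer sequence gives the torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
Suppose first that the type is split. The rank is given by \eqref{eq:generic} and Table \ref{tab:orbits}. The lattice $U(l)\oplus L$ is spanned by roots, since a root of $L$ plus an isotropic basis vector of $U(l)$ is again a root. So \eqref{eq:transv} and Proposition \ref{pro:eichler}(2) give $\tO^+(T)\subset R$.

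A reflection in $\Gamma$ is defined either by a root or by a vector $v$ with $v^2=-4$ and $v/2\in T^*$. The first kind acts trivially on $G$, and the second acts as $s_{v/2}$. Every $s_\gamma$ arises, since the summand $U$ lets us adjust the norm of a representative of $\gamma$. Hence
\[
\Gamma/R=O(G)/\langle s_\gamma\rangle .
\]
Among split types, case (1) of Lemma \ref{lem:finite} is $(10,4,0)$, case (2) consists of $(9,5,1)$ and $(11,5,1)$, and case (3) of $(10,4,1)$ and $(10,6,1)$. Lemma \ref{lem:torsion} now proves the theorem for split types.

By \eqref{eq:dual} and Lemma \ref{lem:small}, it remains to find the torsion for $(17,5,1)$. This type is in case (2) of Lemma \ref{lem:finite}, so $\Gamma/R$ maps onto $\bZ/2\bZ$. On the other hand $\Gamma=\pm\tO^+(U\oplus\Lambda')$, where $\Lambda'=U\oplus\langle-4\rangle$ has basis $e',f',y$. The vectors $e'-f'$ and $e'+f'+y$ are roots, and the reflections in $y$ and $y-2e$ are integral. By \eqref{eq:transv}, $t(e,x)\in R$ for all $x$ in a sublattice of index two. By Proposition \ref{pro:eichler}(2), $(\Gamma/R)^{\rm ab}$ is generated by one element of order at most two. So the torsion is $\bZ/2\bZ$.
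\end{proof}

\section{Chow groups in all codimensions}\label{sec:chow}

Until \S\ref{subsec:proof2} we fix a split type other than $(10,10,1)$. Let $\sh^\circ(T)\subset\sh(T)$ be the complement of the preimage of $H_u$.

\subsection{Blowup models}
Let $Z_*=Y/\tau$ for a very general $(Y,\tau)$. We regard $C$ and $E=\sum E_i$ as curves on $Z_*$. On a Hirzebruch surface $\bF_s$, let $f$ be a fibre, $\sigma$ a minimal section and $\sigma'$ a section disjoint from $\sigma$.

\begin{lem}\label{lem:model}
There is a sequence of point blowups $Z_*=Z_m\to\dots\to Z_0$ with the following properties. If $B_0$ is the pushforward of $E$, then $(Z_0,B_0)$ is one of
\[
(\bP^2,0),\ (\bF_0,0),\ (\bF_1,0),\ (\bF_1,f),\ (\bF_3,\sigma),\ (\bF_4,\sigma),\ (\bF_4,\sigma+\sigma'),
\]
with $m=0$ in the first two cases. If $g=1$, the last exceptional curve meets $C$ and $E_1$ once each, and meets no other $E_i$.
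\end{lem}

\begin{proof}
Three cases are classical (see \cite{AN,Ma}). If $k=0$, then $Z_*$ is a del Pezzo surface. The type $(6,4,0)$ comes from a plane quintic and a line, which gives $(\bF_1,f)$. The type $(10,6,0)$ comes from the equations $y^2=x(x^2+a_4x+a_8)$, which gives $(\bF_4,\sigma+\sigma')$.

In all other cases $N\cong U\oplus K$. Here $K=R_k\oplus A_1^j$ if $\delta=1$, and $K$ is a sum of copies of $D_4,D_8,E_8$ if $\delta=0$. So $Y$ has a Jacobian fibration with trivial Mordell--Weil group and reducible fibres given by $K$. Since $-1$ lies in the Weyl group of $K$, the fibrewise inversion acts trivially on $N$, and so equals $\tau$. Thus $Z_*$ is ruled, the zero section $E_1$ has $E_1^2=-4$, the trisection of $2$-torsion points is $C$, and the other $E_i$ are vertical. Contracting the fibre components disjoint from $E_1$ gives $(\bF_4,\sigma)$.

If $g=1$, then $j\ge1$. A summand $A_1$ gives a fibre of $Z_*$ made of two $(-1)$-curves. In this fibre we instead contract the one meeting $E_1$, and we do so first. This gives $(\bF_3,\sigma)$. The last assertion holds because a $(-1)$-curve has intersection number $2$ with $C+E$.
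\end{proof}

Let $e_1,\dots,e_m$ be the total transforms of the exceptional curves, and identify $\Pic(Z_*)_\bQ$ with $N_\bQ$. Put
\[
h_\epsilon=h+\epsilon f-\sum_{j=1}^m\epsilon^{j+1}e_j .
\]
Here $h=\sigma'$ on $\bF_s$ with $s>0$, and $h=\sigma+f$ on $\bF_0$. On $\bP^2$, $h$ is a line and $f=0$. On any $m$-fold iterated blowup of $Z_0$, the class $h_\epsilon$ is ample for all sufficiently small $\epsilon>0$.

\subsection{ADE degenerations}
We recall some standard consequences of the Torelli theorem and of \cite{BW}. Let $\omega\in\cD_T$. For small $\epsilon$, the roots of the K3 lattice orthogonal to $\omega$ and $h_\epsilon$ are those of $T\cap\omega^\perp$. So there is a K3 surface $\bar Y$ with ADE singularities and period $\omega$, such that $N\subset\Pic\bar Y$ and $h_\epsilon$ is ample for all small $\epsilon$. The pair $(\bar Y,N)$ is determined by the image of $\omega$ in $\sh(T)$.

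Its Kuranishi space $V$ is the quotient of a neighbourhood of $\omega$ by the Weyl group of $T\cap\omega^\perp$. It maps smoothly onto the product of the deformation spaces of the singular points. The smooth fibres carry an involution of the given type. This extends to an involution $\tau$ of the whole family, because the polarized automorphism scheme is finite over $V$.

\begin{lem}\label{lem:smooth}
Suppose $\omega$ is orthogonal to no unigonal root. Then $Z=\bar Y/\tau$ is smooth. The limits of $C,E_1,\dots,E_k$ on $Z$ are reduced and disjoint, the $E_i$ are smooth, and $\omega_C$ is nef.
\end{lem}

\begin{proof}
Let $P$ be a singular point of $\bar Y$. It is fixed by $\tau$, since $\tau$ acts as $-1$ on its vanishing cycles. The involution acts trivially on $V$, hence on the space $T^1_P$ of first order deformations of $P$. Choose eigencoordinates $x,y,z$ and a semi-invariant equation $F$ at $P$. Triviality on $T^1_P$ means that $F$ is invariant and that $\tau$ acts trivially on $\bC\{x,y,z\}/(F,\partial F)$. So every anti-invariant coordinate lies in $(F,\partial F)$. The number of such coordinates is odd, since $\tau$ is antisymplectic.

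If only $z$ is anti-invariant, then $F=F_0(x,y)+z^2\cdot(\text{unit})$, and the quotient is smooth. If all three are, then $P$ is an $A_1$ point and an isolated fixed point.

We now exclude two possibilities for $P$:
\begin{enumerate}
\item[(a)] $P$ is an isolated fixed point;
\item[(b)] $P$ lies over a separating node of the branch curve.
\end{enumerate}
In either case let $v\in T$ be the vanishing root. Move in $V$ so as to keep $P$ and smooth the other singular points, and then resolve $P$. We obtain a K3 surface with an involution whose anti-invariant lattice is $v^\perp\subset T$. Its fixed locus has $k+2$ components: in (a) the exceptional curve is added, and in (b) one component splits in two. Its invariants are therefore $r+1$ and $(r+1)-2(k+1)=a-1$. So $v$ is unigonal, a contradiction.

Thus $Z$ is smooth, and its branch curve is reduced with no separating node. The limits of $C,E_1,\dots,E_k$ are connected, have no common components, and have mutual intersection numbers zero. So they are disjoint. Each $E_i$ has arithmetic genus zero and no separating node, so it is smooth. Finally, on a component $C_0$ of $C$ the degree of $\omega_C$ is $2p_a(C_0)-2+C_0\cdot(C-C_0)$. As $g\ge1$, this can be negative only if $C_0$ is attached by a separating node.
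\end{proof}

\begin{lem}\label{lem:tower}
In Lemma \ref{lem:smooth}, the classes $e_m,\dots,e_1$ can be contracted successively on $Z$. The resulting pair is isomorphic to $(Z_0,B_0)$, except that $\bF_0$ may become $\bF_2$. Each centre lies on the images of the same curves $E_i$ as for $Z_*$.
\end{lem}

\begin{proof}
The class $e_m$ is effective by Riemann--Roch. Each component of it has $h_\epsilon$-degree in $(0,\epsilon^{m+1}]$ for all small $\epsilon$. So it is orthogonal to $h,f,e_1,\dots,e_{m-1}$, and its class is a positive multiple of $e_m$. Hence $e_m$ is a $(-1)$-curve. Contract it, push $h_\epsilon$ forward, and repeat.

We reach a smooth specialization of $Z_0$ on which $h+\epsilon f$ is ample. The plane is rigid. If $\bF_s$ specializes to $\bF_{s+2i}$, the section $\sigma-if$ has degree $\epsilon-i$ when $s>0$, and $1+\epsilon-i$ when $s=0$. This determines the surface. Each $E_i$ is irreducible, so its class determines which curve it is the strict transform of, and which centres lie on it.
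\end{proof}

\subsection{The parameter space}
Let $H=\mathrm{Aut}^0(Z_0,B_0)$ and $\cT_0=BH$. If $Z_0=\bF_0$, we enlarge $\cT_0$ to the stack of ruled surfaces isomorphic to $\bF_0$ or $\bF_2$. Let $\cT_j$ be the stack of sequences of $j$ blowups in which each centre lies on the images of exactly the same $E_i$ as for $Z_*$. Those images that are curves are smooth and rational, and two of them meet at most once. Hence:
\begin{equation}\label{eq:steps}
\begin{gathered}
\cT_{j+1}\text{ is open in the universal surface over }\cT_j,\\
\text{or open in a }\bP^1\text{-bundle over }\cT_j,\text{ or equal to }\cT_j .
\end{gathered}
\end{equation}
Put $m'=m$ if $g\ge2$, and $m'=m-1$ if $g=1$.

\begin{pro}\label{pro:param}
The variety $\sh^\circ(T)$ is the coarse space of an open substack $\cW$ of a projective bundle over an open substack of $\cT_{m'}$.
\end{pro}

\begin{proof}
Let $(Z,C)$ be as in Lemma \ref{lem:smooth}. Since $C+E\sim-2K_Z$ and $C\cap E=\emptyset$, adjunction gives $\cO_C(C)\cong\omega_C^2$. If $g\ge2$, then $\omega_C$ is nef of positive degree, so
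\[
h^1(Z,\cO(C))=h^0(\omega_C^{-1})=0 .
\]
If $g=1$, then $\omega_C$ is trivial. The image $C'\cong C$ on $Z_{m-1}$ has normal bundle $\cO_C(p)$, where $p$ is the last centre. So $h^1(Z_{m-1},\cO(C'))=0$. Moreover $p$ is the only point where $C'$ meets the image of $E$.

Over the open substack of $\cT_{m'}$ where $-2K-E$ has no higher cohomology, the systems $|-2K-E|$ form a projective bundle. When $g=1$, we keep the members meeting $E$ transversally in one point, and we blow up that point. Let $\cW$ be the open substack where $C+E$ has ADE singularities and the period of the double cover lies in $\sh^\circ(T)$. It is smooth and irreducible. The period map $\cW\to\sh^\circ(T)$ is surjective by Lemmas \ref{lem:smooth} and \ref{lem:tower}.

On each double cover, $h_\epsilon$ is ample for small $\epsilon$. So the cover is the surface $\bar Y$ attached to its period. The covering involution equals $\tau$ at the general point of $\cW$, and hence everywhere. Since $(\bar Y,N,\tau)$ determines the blowups and the curve, the period map is injective on points. The stack $\cW$ is separated with finite stabilizers, as this holds for polarized K3 surfaces with ADE singularities. Zariski's main theorem finishes the proof.
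\end{proof}

Call an open subset of a locally symmetric variety \emph{NL-generated} if its Chow ring is finite-dimensional, is the restriction of $\NL^*$, and maps onto its pure cohomology.

\begin{pro}\label{pro:open}
The variety $\sh^\circ(T)$ is NL-generated.
\end{pro}

\begin{proof}
We may work with $\cW$. The universal surfaces are obtained from projective bundles by blowing up sections. Restriction to an open substack is surjective on Chow groups and on pure cohomology. So \eqref{eq:steps} and the projective bundle and blowup formulas show that both rings for $\cW$ are generated by $A^*(BH)$ and finitely many divisor classes. Divisor classes lie in $\NL^*$ by Theorem \ref{thm:known}(1).

For $Z_0=\bF_0$, we apply this argument and the ones below separately to the strata of $\bF_0$ and $\bF_2$. The second stratum is smooth, and its coarse space is the normalization of a Heegner divisor, so Theorem \ref{thm:known}(1) applies to it too.

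It remains to treat $A^*(BH)$. If $r\ge3$, then $m'\ge1$. The fibre through the first centre reduces $H$ to a connected solvable group, unless $H$ is solvable already. The classes from $BH$ are then polynomials in divisor classes, and we are done.

Let $r\le2$, so that $m=0$. Let $J\subset A^*(\cW)$ be the ideal generated by divisor classes. Modulo $J$ we may replace $H$ by $\SL_3$, $\SL_2$ or $\SL_2\times\SL_2$. Let $\pi$ be the projection from the universal surface, $\mathcal L=\cO(C)$, and
\[
\Theta=c_3(J^1\mathcal L)=c_1(\mathcal L)\,c_2(\Omega_\pi\otimes\mathcal L).
\]
This is the class of the scheme of singular points of the curves $C$. That scheme is finite over a union of Heegner divisors. For a divisor class $x$, the class $\pi_*(x\Theta)$ is therefore pushed forward from divisor classes on their normalizations. So it lies in $\NL^2$ by Theorem \ref{thm:known}(1).

On $\bF_s$, let $2t$ and $y$ be the tangent classes of the base and of the fibres of the ruling. Modulo $J$, the classes $t^2,y^2$ come from $\cW$ and generate its Chow ring. We have $\pi_*(ty)=2$, and $y^2=s^2t^2$ if $s>0$. For $s\le2$, $c_1(\mathcal L)=4t+2y$, so
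\begin{gather*}
\Theta=32t^3+56t^2y+28ty^2+4y^3,\\
\pi_*(t\Theta)=112t^2+8y^2,\qquad \pi_*(y\Theta)=64t^2+56y^2 .
\end{gather*}
For $s=4$, $c_1(\mathcal L)=6t+\frac32y$ and $\pi_*(t\Theta)=240t^2$. The degree two part of $J$ lies in $\NL^2$. Hence so do $t^2$ and $y^2$.

On $\bP^2$, the generators are $c_2,c_3$, with $h^3+c_2h+c_3=0$. Here
\[
\Theta=126h^3+6c_2h,\qquad \pi_*(h\Theta)=-120c_2,\qquad \pi_*(h^2\Theta)=-126c_3 .
\]
The scheme of singular points is the normalization of the discriminant, so $h$ restricts on it to a class in $\NL^1$. Thus $\pi_*(h^2\Theta)\in\NL^3$. We obtain first $c_2\in\NL^2$, and then $c_3\in\NL^3$.
\end{proof}

\subsection{Proof of Theorem \ref{mthm2}}\label{subsec:proof2}
Finite surjections induce surjections on rational Chow groups and on the lowest weight part of Borel--Moore homology. Both have right exact localization sequences. So being NL-generated passes to finite quotients. It also passes from an open subset to the whole variety, provided the complement is a union of finite images of NL-generated quotients of subdomains $\cD_{M^\perp}$.

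We use induction on $n$. If $n\le2$ or $g=0$, then powers of $\lambda$ suffice, by Lemma \ref{lem:small}. For a split type other than $(10,10,1)$, Proposition \ref{pro:open} treats $\cF\setminus H_u$, and the induction hypothesis treats the components of $H_u$. The three types in \eqref{eq:dual} follow.

Finally, for $(10,10,1)$ we have $T^*(2)\cong U\oplus U(2)\oplus I_{0,8}$. Its even sublattice $T'=U\oplus U(2)\oplus D_8$ is the anti-invariant lattice of type $(10,4,0)$. The group $\tO^+(T')$ preserves every overlattice of $T'$, so there is a finite surjection $\sh(T')\to\cF_{10,10,1}$. Since $\delta=0$, the lattice $T'$ has no unigonal roots. Thus $\sh(T')=\sh^\circ(T')$ is NL-generated by Proposition \ref{pro:open}. \qed

\section{Hassett--Keel--Looijenga rings for \texorpdfstring{$\cF_{8,6,1}$}{F(8,6,1)}}\label{sec:HKL}

\subsection{A model by curves of genus four}
Let $\bE$ be the Hodge bundle on $\overline\cM_4$, with Chern classes $\lambda_i$. Let $\cP$ be the bundle of lines $\eta\subset\bE$, and put
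\[
D=c_1(\bE/\eta)=\lambda_1-\eta .
\]
Let $\cP^\circ\subset\cP$ be the part over irreducible curves. A general point of $\cP^\circ$ is a canonical curve $C$ on a quadric $Q$, together with a plane section $E$ of $Q$. Blow up the six points of $C\cap E$ and take the double cover branched along the strict transform of $C+E$. This is a K3 surface with $r=8$, $g=4$, $k=1$, so of type $(8,6,1)$.

\begin{pro}\label{pro:D}
In sufficiently divisible degrees, the section ring of $6\lambda-H_u$ on $\cF_{8,6,1}$ is the section ring of $D$ on $\cP^\circ$.
\end{pro}

\begin{proof}
Let $\cU\subset\cP^\circ$ be the locus where $C$ is canonically embedded, and $C+E$ has ADE singularities and avoids $\operatorname{Sing}Q$. Its complement has codimension at least two. Indeed, each of the following has codimension two: $C$ is hyperelliptic; $E$ passes through a node of $C$; $Q$ is a cone with vertex on $C+E$.

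The period map extends to $\cU$. It has finite fibres, since the K3 surface with its polarization of degree four determines $(Q,C+E)$. It is birational, since both sides have dimension $12$ and $|K+C|$ maps the general quotient $Y/\tau$ onto $Q$. So the coarse space of $\cU$ is open in $\cF$.

The classes $\lambda_1,\delta_0,\eta$ are independent on $\cU$, and $\cF^*$ has class number $3$ by Theorem \ref{mthm1}. A nonzero effective divisor on $\cF^*$ has nonzero class. Hence $\cF\setminus\cU$ contains no divisor.

Let $I\subset\Sym^2\bE$ be the line of equations of $Q$, and $\xi$ the hyperplane class, so that $\xi|_C=\omega_C$. On the universal quadric over $\cU$,
\[
K_Q=-2\xi+\lambda_1-I,\qquad K_Q+C=\xi,\qquad E=\xi-\eta .
\]
Therefore $2\lambda=2K_Q+C+E=\lambda_1-I-\eta$.

The discriminant of the conic $E$ cuts out a reduced irreducible divisor of class $2D-3I$. Its general point gives a K3 surface of type $(9,5,1)$, so the vanishing root is unigonal. The divisor $H_u$ is irreducible by Proposition \ref{pro:eichler}(1), because the classes with $q=\frac14$ form a single orbit. Thus $H_u=2D-3I$, and $6\lambda-H_u=D$.
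\end{proof}

\begin{lem}\label{lem:big}
The class $D$ is nef and big on $\cP$.
\end{lem}

\begin{proof}
The bundle $\bE$ is nef \cite{Fuj}, so $D$ is nef. Mumford's relation $c(\bE)c(\bE^\vee)=1$ gives
\[
\lambda_2=\tfrac12\lambda_1^2,\qquad\lambda_1^5\lambda_3=\tfrac7{48}\lambda_1^8,\qquad\lambda_1^4\lambda_4=\tfrac1{48}\lambda_1^8 .
\]
It also shows that $(-\eta)^{3+j}$ pushes forward to $(-1)^j\lambda_j$. Hence
\[
D^{12}=\sum_{j=0}^4(-1)^j\binom{12}{3+j}\lambda_1^{9-j}\lambda_j
=\Big(220-495+396-\frac{539}{4}+\frac{33}{2}\Big)\lambda_1^9=\frac{11}4\lambda_1^9>0 .\qedhere
\]
\end{proof}

\subsection{The base locus}
Let $\Sigma\subset\cP^\circ$ be the locus where $C$ has one node and $\eta$ is holomorphic on its normalization $C'$.

\begin{lem}\label{lem:base}
For $m>0$, every section of $mD$ on $\cP^\circ$ vanishes on $\Sigma$.
\end{lem}

\begin{proof}
Pull the section back to the stack of $(C',p_1,p_2,\eta)$, where $C'$ is smooth of genus three and $p_1\ne p_2$ are the points to be glued. Let $\bE'$ be the Hodge bundle of $C'$. By the residue sequence, $D$ pulls back to $\det(\bE'/\eta)$. The diagonal of $C'\times C'$ has negative self-intersection, so regular functions on its complement are constant. The section therefore does not depend on $p_1,p_2$. It defines a section of $\Sym^m\Lambda^2\bE'$ on $\cM_3$.

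The element $-1$ acts trivially on $\Lambda^2\bE'$. So the section descends along the Torelli map to the locus of indecomposable principally polarized abelian threefolds. The complement of this locus has codimension two. We thus obtain a holomorphic Siegel modular form of degree three and weight $(m,m,0)$.

By Freitag's theorem \cite{Fre} (see also \cite{vdG}), a nonzero Siegel modular form for a nontrivial irreducible representation has last weight at least one. So the form is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm3}]
Bigness follows from Proposition \ref{pro:D} and Lemma \ref{lem:big}. Let $z\in\Sigma$ be general. Since $D$ is nef and big, there is a fixed effective divisor $F$ on the coarse space of $\cP$ such that $|mD-F|$ is free for all large divisible $m$ \cite[Theorem 2.3.9]{Laz}. So $mD$ has sections whose multiplicity at $z$ is bounded independently of $m$.

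Suppose the section ring were generated in degrees at most $m_0$. By Lemma \ref{lem:base}, all generators of positive degree vanish at $z$. Then every section of degree $m$ would have multiplicity at least $m/m_0$ at $z$, a contradiction.
\end{proof}

\appendix
\section{Arithmetic input: Eichler transvections}\label{app}

We prove Proposition \ref{pro:eichler}. Part (1) is Eichler's criterion when $\Lambda\supset U^2$, and part (2) is a variant of results in \cite{Kne,GHS09}. We include a proof because some of our lattices do not satisfy the hypotheses made there.

Write $\Lambda_p=\Lambda\otimes\bZ_p$, and let $\tO(\Lambda_p)$ be the group of isometries acting trivially on $\Lambda_p^*/\Lambda_p$. Let $\mathcal E_p\subset\tO(\Lambda_p)$ be generated by $O(U_p)$ and the $t(e,x)$ with $x\in\Lambda'_p$.

\begin{lem}\label{lem:local}
The group $\mathcal E_p$ is transitive on the primitive vectors of $\Lambda_p^*$ with given norm and class, and each orbit contains a vector $\alpha e+f+w$ with $w\in\Lambda_p'^*$. Moreover $\mathcal E_p=\tO(\Lambda_p)$.
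\end{lem}

\begin{proof}
Let $w_1,\dots,w_{i-1}\in\Lambda_p'^*$, and let $M$ be their orthogonal complement in $\Lambda'_p$. Let $v=\alpha e+\beta f+w\in\Lambda_p^*$ be such that $w_1,\dots,w_{i-1},v$ are independent modulo $p$. We claim that for any $w'\in w+M$, some element of $\mathcal E_p$ fixes the $w_j$ and sends $v$ to $\alpha'e+f+w'$. The coefficient $\alpha'$ is then determined by the norm.

If neither $\alpha$ nor $\beta$ is a unit, there is $x\in M$ with $(w,x)=1$, and $t(e,x)$ makes $\alpha$ a unit. Using $O(U_p)$ we may thus assume $\beta=1$. Applying $t(e,w'-w)$ proves the claim. The case $i=1$ is the first assertion.

Now let $w_1,w_2,\dots$ be a basis of $\Lambda_p'^*$, and suppose $\phi\in\tO(\Lambda_p)$ fixes $w_1,\dots,w_{i-1}$. Then $\phi(w_i)-w_i\in U_p\oplus M$. Apply the claim to $w_i$ and to $\phi(w_i)$, with $w'=w_i$. After multiplying by an element of $\mathcal E_p$, we may assume that $\phi$ also fixes $w_i$. By induction we reach $O(U_p)$.
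\end{proof}

In particular, elements of $\tO(\Lambda_p)$ of determinant one have unit spinor norm.

\begin{proof}[Proof of Proposition \ref{pro:eichler}]
(1) Let $v,v'$ be the two vectors. By Witt's theorem there is a rational isometry $\phi$ with $\phi(v)=v'$. The space $v^\perp\otimes\bQ$ is indefinite of dimension at least four, so it represents every nonzero rational number. We may therefore take $\phi$ of determinant and spinor norm one.

By Lemma \ref{lem:local}, there are $\phi_p\in\tO(\Lambda_p)$ with $\phi_p(v)=v'$, and we take $\phi_p=\phi$ for almost all $p$. If $v$ is put in the form $\alpha e+f+w$, then $x\mapsto x-(x,w)e$ embeds $\Lambda_p'$ isometrically in $v^\perp$. So the stabilizer of $v$ in $\tO(\Lambda_p)$ contains reflections $\sigma_x$ with $x^2/2$ in any square class of units. We may thus take each $\phi_p$ of determinant and spinor norm one.

By strong approximation for $\mathrm{Spin}(v^\perp)$, there is a rational isometry $\psi$ of $v^\perp$, of determinant and spinor norm one, adelically close to $(\phi^{-1}\phi_p)_p$. Then $\phi\psi\in\tO^+(\Lambda)$ sends $v$ to $v'$.

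(2) Let $\Delta$ be the normal subgroup in the statement. Let $K_p$ be the preimage of $\tO(\Lambda_p)$ in the $p$-adic spin group. By Lemma \ref{lem:local}, $K_p$ is generated by the unipotent lifts of the $t(e,x)$ and $t(f,x)$, together with the lifts of $\mathrm{diag}(\alpha^2,\alpha^{-2})\in O(U_p)$ for units $\alpha$. The latter generators are redundant. Indeed, for a root $x\in\Lambda'$, the lifts of $t(e,\bZ_px)$ and $t(f,\bZ_px)$ generate $\mathrm{Spin}(U_p\oplus\bZ_px)=\SL_2(\bZ_p)$, which contains them.

Let $\Gamma_1$ be the group of rational points of the spin group lying in every $K_p$, and let $\Delta_1\subset\Gamma_1$ be the preimage of $\Delta$. The closure of $\Delta_1$ in $\prod K_p$ contains the lifts of $t(e,x)$ and $t(f,x)$ for all $x\in\Lambda'\otimes\widehat\bZ$. So it is the whole product. On the other hand $\Delta_1$ is normal and not central. It has finite index by Margulis's normal subgroup theorem \cite{Mar}. It is then a congruence subgroup, by the congruence subgroup property for spin groups over $\bQ$ of Witt index two in at least five variables \cite{Vas}. Hence $\Delta_1=\Gamma_1$.

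Finally let $\phi\in\tO^+(\Lambda)$. Multiplying by $\sigma_{e-f}$ if necessary, we may assume $\det\phi=1$. Its spinor norm is positive and is a unit at every prime, so it is trivial. Thus $\phi$ lifts to $\Gamma_1$, and $\phi\in\Delta$.
\end{proof}

\end{document}
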